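\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\MM}{\mathsf{MM}}
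\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\biort}{\operatorname{biort}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Clop}{\operatorname{Clop}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Biorthogonal systems under Martin's axiom]{Biorthogonal systems in $\C(\K)$ spaces\\ under Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under Martin's axiom $\MA_{\omega_1}$, every non-separable space $\C(\K)$ has an uncountable biorthogonal system whose functionals are differences of two Dirac measures. On the other hand, Martin's axiom is consistent with the existence of an Asplund space $\C(\K)$ of density $\omega_2<\cc$ with no biorthogonal system of cardinality $\omega_2$. These results settle all three parts of a problem of Koszmider from 2011, his related questions on nice biorthogonal systems and on irredundance of Boolean algebras, and the commutative case of a problem of Hida and Koszmider on C$^*$-algebras.
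\end{abstract}
\maketitle

\section{Introduction}

Whether a non-separable Banach space must contain an uncountable biorthogonal system depends on the axioms of set theory. Counterexamples were found by Kunen under $\CH$ (see \cite{N}) and by Shelah under $\diamondsuit$ \cite{Sh}. Kunen's example is a space $\C(\K)$ with $\K$ scattered, and Todor\v{c}evi\'c obtained such a space from $\mathfrak b=\omega_1$ \cite{T89}. Later, Brech and Koszmider \cite{BK} forced one of density $\omega_2=\cc$. In the opposite direction, Todor\v{c}evi\'c \cite{T06} proved that under Martin's Maximum $\MM$ every non-separable Banach space has an uncountable biorthogonal system.

The much weaker Martin's axiom $\MA$ already suffices for Boolean algebras: $\MA_{\omega_1}$ implies that every uncountable Boolean algebra has an uncountable irredundant subset \cite{T93}, \cite{T06}. Consequently, if $\K$ is non-metrisable and totally disconnected, $\C(\K)$ has an uncountable biorthogonal system. The system is even \emph{nice}, that is, its functionals have the form $\delta_x-\delta_y$. It is natural to ask whether total disconnectedness can be dropped, and whether $\omega_1$ can be replaced by any cardinal below $\cc$, as in most applications of $\MA$. Koszmider \cite[Question~2.6]{K} formulated this as follows. Here $\biort(\X)$ is the supremum of the cardinalities of the biorthogonal systems in $\X$, and $\K_\A$ is the Stone space of $\A$.

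\begin{problem}[P.~Koszmider]\label{Pb: main}
Let $\A$ be an infinite Boolean algebra and $\K$ an infinite compact space. Which of the following statements follow from $\MA+\neg\CH$?
\begin{enumerate}[\rm(a)]
\item If $|\A|<\cc$, then $\biort(\C(\K_\A))=|\A|$.
\item If $w(\K)>\omega$, then $\biort(\C(\K))>\omega$.
\item If $w(\K)<\cc$, then $\biort(\C(\K))=\dens(\C(\K))$.
\end{enumerate}
\end{problem}

In \cite[Section~5]{K} it is also asked whether the system in (b) can be taken to be nice, and whether $\MA$ implies $\irr(\A)=|\A|$ when $|\A|<\cc$ (\cite[Question~5.11]{K}). Hida and Koszmider \cite[Question~1.3]{HK} asked whether it is consistent that every non-separable C$^*$-algebra has an uncountable irredundant set, and they stressed that even the commutative case is open. That case amounts to the consistency of the nice version of (b). Partial results for weaker notions of irredundance are in \cite{H}. We point out that the nice version of (b) is attributed to \cite{T06} in \cite[Section~1]{DJ}; however, as explained in \cite[Section~1]{HK}, the theorem of \cite{T06} gives it only for totally disconnected compacta.

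Our first result shows that (b) does follow from Martin's axiom, in the strong form.

\begin{mainth}\label{Th: A}
Assume $\MA_{\omega_1}$. If $\K$ is a non-metrisable compact space, then $\C(\K)$ has an uncountable nice biorthogonal system. In particular, every non-separable commutative C$^*$-algebra has an uncountable irredundant set.
\end{mainth}

The second one shows that (a) and (c) do not follow, and that \cite[Question~5.11]{K} has a negative answer.

\begin{mainth}\label{Th: B}
Assume $\GCH$ and let $\kappa$ and $\theta$ be regular cardinals with $\omega<\kappa<\kappa^+<\theta$. There is a cardinal preserving forcing extension in which $\MA$ holds, $\cc=\theta$, and there is a scattered compact space $\K$ of weight $\kappa^+$ such that
\begin{enumerate}[\rm(i)]
\item $\C(\K)$ has no biorthogonal system of cardinality $\kappa^+$;
\item the Boolean algebra $\Clop(\K)$, of cardinality $\kappa^+$, has no irredundant subset of cardinality $\kappa^+$.
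\end{enumerate}
\end{mainth}

For $\kappa=\omega_1$ the two theorems give $\biort(\C(\K))=\omega_1<\dens(\C(\K))=\omega_2<\cc$ in a model of $\MA$. No large cardinals are needed.

The difficulty in Theorem \ref{Th: B} is that the example has to survive the ccc forcing that produces $\MA$. By Todor\v{c}evi\'c's theorem, Kunen's space cannot do so. One cardinal higher, the Erd\H os--Rado theorem becomes available. We express the absence of large biorthogonal systems as the absence of large independent sets in certain graphs. Under $\CH$ such graphs contain uncountable cliques, and this makes the property immune to ccc forcing. The graphs come from a semilattice, whose description needs some notation.

By an \emph{ordinal semilattice} we mean a set $D$ of ordinals, containing $0$, with a commutative, associative and idempotent operation $\wedge$ such that $\alpha\wedge\beta\leq\min\{\alpha,\beta\}$. We write $\alpha\preccurlyeq\beta$ if $\alpha\wedge\beta=\alpha$. For $s,t\in D^n$ we write $s\lhd t$ if
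\[ s(i)\preccurlyeq t(j)\iff t(i)\preccurlyeq t(j)\qquad\text{for all } i,j<n. \]
An ordinal semilattice on a regular uncountable cardinal $\lambda$ is \emph{narrow} if, for every $n<\omega$ and every sequence $(t_\xi)_{\xi<\lambda}$ in $\lambda^n$, there are $\xi<\eta$ with $t_\xi\lhd t_\eta$.

\begin{mainth}\label{Th: C}
Let $\kappa$ be a regular uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a ${<}\kappa$-directed closed, $\kappa^+$-cc poset of cardinality $\kappa^+$ which adds an ordinal semilattice on $\kappa^+$ that is narrow and remains narrow in every further ccc extension.
\end{mainth}

Forcing scattered spaces by prescribing the intersections of their basic compact sets goes back to Baumgartner and Shelah \cite{BS}. The amalgamation that places each point below its copy is of the kind used in \cite{R}, \cite{JS} and \cite{BK}. Narrowness can be seen as a many-dimensional version of the Suslin property for lower semilattices, studied on $\omega_1$ in \cite{DOS} and \cite{RY}.

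The paper is arranged as follows. Section \ref{S: prel} collects definitions and the known results that we use. Theorem \ref{Th: A} is proved in Section \ref{S: A} and Theorem \ref{Th: C} in Section \ref{S: C}; these two sections are independent. In Section \ref{S: B} we deduce Theorem \ref{Th: B} from Theorem \ref{Th: C} and give an application to the Mazur intersection property.

\section{Preliminary definitions and results}\label{S: prel}

\subsection{General conventions}
Compact spaces are Hausdorff and Banach spaces are real, except when we speak of C$^*$-algebras. For an infinite compact space $\K$, the weight $w(\K)$ equals the density of $\C(\K)$. We denote by $\Delta$ the diagonal of $\K^2$ and by $\Clop(\K)$ the algebra of clopen subsets of $\K$. For sets of ordinals, $A<B$ means that every element of $A$ is smaller than every element of $B$.

A \emph{biorthogonal system} in a Banach space $\X$ is a family $\{f_\alpha;\mu_\alpha\}_{\alpha\in A}$ in $\X\times\X^*$ with $\langle\mu_\alpha,f_\beta\rangle=\delta_{\alpha,\beta}$. Its functionals form a $w^*$-discrete set, since $\{\mu\colon\langle\mu,f_\alpha\rangle>1/2\}$ contains $\mu_\alpha$ and no other $\mu_\beta$. A subset of a Boolean algebra, or of a C$^*$-algebra, is \emph{irredundant} if none of its elements lies in the subalgebra, respectively the C$^*$-subalgebra, generated by the others. The supremum of the cardinalities of the irredundant subsets of $\A$ is denoted $\irr(\A)$. The following observations are standard.

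\begin{fact}\label{F: nice}
Let $\K$ be a compact space and $\lambda$ an infinite cardinal. Each of the following conditions implies that $\C(\K)$ has a nice biorthogonal system of cardinality $\lambda$:
\begin{enumerate}[\rm(i)]
\item $\K$ has a discrete subspace of cardinality $\lambda$;
\item $\C(\LL)$ has such a system, for some continuous image $\LL$ of $\K$;
\item $\Clop(\K)$ has an irredundant subset of cardinality $\lambda$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) Write the discrete subspace as $\{y\}\cup\{x_\alpha\}_{\alpha<\lambda}$, without repetitions. Take $f_\alpha$ equal to $1$ at $x_\alpha$ and to $0$ at its other points, and use the functionals $\delta_{x_\alpha}-\delta_y$.

(ii) Compose the functions with the surjection and replace each point by a preimage.

(iii) If a clopen set $U$ is not in a subalgebra of $\Clop(\K)$, then by compactness there are $x\in U$ and $y\notin U$ that the subalgebra does not separate. Apply this to each member of the irredundant set and to the subalgebra generated by the others.
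\end{proof}

\subsection{Compact spaces}
A space has \emph{countable tightness} if every point in the closure of a set lies in the closure of a countable subset of it. We need the following results of Arhangel'ski\u{\i} and Malykhin; see \cite{J}.

\begin{theorem}\label{Th: tight}
Let $\K$ be a compact space.
\begin{enumerate}[\rm(i)]
\item If $\K$ has no uncountable discrete subspace, then it has countable tightness.
\item If $\K$ has countable tightness, then so does $\K^n$ for every $n<\omega$.
\end{enumerate}
\end{theorem}

We also use the fact that $\K/R$ is compact Hausdorff whenever the equivalence relation $R$ is a closed subset of $\K^2$. A space is \emph{scattered} if each of its non-empty subsets has a relatively isolated point. If $\K$ is a scattered compact space, then $\C(\K)$ is an Asplund space \cite{NP} and $\C(\K)^*=\ell_1(\K)$ \cite{Ru}.

\subsection{Set theory}
Our forcing terminology follows \cite{Ku}; in particular, $q\leq p$ means that $q$ is stronger than $p$. By the Solovay--Tennenbaum theorem \cite[Chapter~VIII]{Ku}, if $\theta$ is regular and uncountable and $2^{<\theta}=\theta$, then some ccc poset forces $\MA+\cc=\theta$. The next lemma is a case of a theorem of Erd\H os and Rado \cite{ER}. We include its short proof.

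\begin{lemma}\label{L: ER}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. Every graph on $\kappa^+$ has an independent set of cardinality $\kappa^+$ or an uncountable clique.
\end{lemma}

\begin{proof}
Suppose that all cliques are countable. For each $\delta<\kappa^+$ of cofinality $\omega_1$ choose a maximal set $H_\delta\subseteq\delta$ such that $H_\delta\cup\{\delta\}$ is a clique. It is countable, hence bounded in $\delta$. By Fodor's lemma and $\kappa^\omega=\kappa$, there is a stationary set $T$ on which $H_\delta$ takes a constant value $H$. If $\delta<\delta'$ in $T$ were adjacent, then $H\cup\{\delta,\delta'\}$ would be a clique, contrary to the maximality of $H_{\delta'}$. So $T$ is independent.
\end{proof}

\section{The proof of Theorem \ref{Th: A}}\label{S: A}

When $\K$ is totally disconnected one can work with characteristic functions, for which a small difference between two values is automatically zero. In general we separate the approximate part of the argument from the exact one. Martin's axiom will only be used to find pairs of points that approach the diagonal. Exact biorthogonality will then come, in $\ZFC$, from a quotient of $\K$.

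\begin{definition}
A family $(x_\alpha,y_\alpha)_{\alpha\in A}$ in $\K^2\setminus\Delta$ is \emph{null} if
\[ \big(g(x_\alpha)-g(y_\alpha)\big)_{\alpha\in A}\in c_0(A)\qquad\text{for every } g\in\C(\K). \]
\end{definition}

The first step applies to $\K^2\setminus\Delta$ the technique of Szentmikl\'ossy \cite{Sz} and Balogh \cite{B} for locally countable subsets of countably tight compacta.

\begin{proposition}\label{P: null}
Assume $\MA_{\omega_1}$. Every compact space $\K$ of weight $\omega_1$ and countable tightness carries an uncountable null family.
\end{proposition}

\begin{proof}
Let $(g_\xi)_{\xi<\omega_1}$ be dense in $\C(\K)$ and set $d_\xi(x,y):=|g_\xi(x)-g_\xi(y)|$. As $\K$ is not metrisable, no countable set of continuous functions separates its points. So we can choose $z_\alpha=(x_\alpha,y_\alpha)\in\K^2\setminus\Delta$, for $\alpha<\omega_1$, such that
\begin{equation}\label{E: triangular}
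d_\xi(z_\alpha)=0\qquad(\xi<\alpha).
\end{equation}
Let $\QQ$ consist of all pairs $p=(s_p,F_p)$ of finite subsets of $\omega_1$. We put $q\leq p$ if $s_q\supseteq s_p$, $F_q\supseteq F_p$, and
\[ d_\xi(z_\alpha)<1\qquad(\alpha\in s_q\setminus s_p,\ \xi\in F_p). \]

\begin{claim}\label{C: ccc}
$\QQ$ is ccc.
\end{claim}

\begin{proof}[Proof of Claim \ref{C: ccc}]
Suppose that $(s_i,F_i)_{i<\omega_1}$ is an antichain. By the $\Delta$-system lemma we may assume that $s_i=r\cup t_i$, where the sets $t_i$ are disjoint from $r$ and from each other and have the same size $n$. Conditions with the same first coordinate are compatible, so $n\geq1$. Only countably many $t_i$ meet a given countable ordinal. Hence, after thinning out, we also have $F_i<t_j$ for $i<j$.

Let $i<j$. By \eqref{E: triangular}, $d_\xi(z_\alpha)=0$ for $\alpha\in t_j$ and $\xi\in F_i$. Since $(s_i\cup s_j,F_i\cup F_j)$ is not a common extension of the two conditions, there are $\alpha\in t_i$ and $\xi\in F_j$ with $d_\xi(z_\alpha)\geq1$.

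Now let $w_i\in(\K^2)^n$ list the points $z_\alpha$, $\alpha\in t_i$. For $j<\omega_1$ consider the disjoint closed sets
\begin{align*}
C_j&:=\{w\in(\K^2)^n\colon d_\xi(w(k))\geq1\text{ for some }k<n,\ \xi\in F_j\},\\
Z_j&:=\{w\in(\K^2)^n\colon d_\xi(w(k))=0\text{ for all }k<n,\ \xi\in F_j\}.
\end{align*}
We have just seen that $w_i\in C_j$ for $i<j$ and $w_i\in Z_j$ for $i>j$. By compactness there is a point $w\in\bigcap_{j<\omega_1}\overline{\{w_i\colon i>j\}}$, and it belongs to every $Z_j$. By Theorem \ref{Th: tight}(ii), $w\in\overline{\{w_i\colon i<j\}}$ for some $j<\omega_1$. Then $w\in C_j$, a contradiction.
\end{proof}

For $\xi<\omega_1$, the set of conditions $p$ with $\xi\in F_p$ and $s_p\not\subseteq\xi$ is dense. Indeed, by \eqref{E: triangular} any ordinal above $F_p$ can be added to $s_p$. Let $G$ be a filter that meets all these sets. Then $A:=\bigcup_{p\in G}s_p$ is uncountable.

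Given $g\in\C(\K)$ and $\e>0$, choose $\xi$ with $\|g_\xi-3g/\e\|\leq1$ and $p\in G$ with $\xi\in F_p$. Each $\alpha\in A\setminus s_p$ belongs to $s_q$ for some $q\leq p$, so
\[ |g(x_\alpha)-g(y_\alpha)|\leq\frac{\e}{3}\big(d_\xi(z_\alpha)+2\big)<\e. \]
Thus $(z_\alpha)_{\alpha\in A}$ is null.
\end{proof}

\begin{proposition}\label{P: onto}
Let $(x_\alpha,y_\alpha)_{\alpha\in A}$ be an uncountable null family for a compact space $\K$. There is an uncountable set $B\subseteq A$ such that the operator
\[ T\colon\C(\K)\to c_0(B),\qquad Tg:=\big(g(x_\alpha)-g(y_\alpha)\big)_{\alpha\in B}, \]
is surjective. In particular, $\C(\K)$ has an uncountable nice biorthogonal system.
\end{proposition}

\begin{proof}
Since the family is null, each two-element set occurs only finitely many times among the sets $\{x_\alpha,y_\alpha\}$. Exchanging $x_\alpha$ and $y_\alpha$ only changes the sign of one coordinate of $T$. So, by the $\Delta$-system lemma, we may assume that for some uncountable $B\subseteq A$ one of the following holds:
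\begin{enumerate}
\item[(1)] the sets $\{x_\alpha,y_\alpha\}$, $\alpha\in B$, are pairwise disjoint;
\item[(2)] the points $x_\alpha$, $\alpha\in B$, are distinct and all $y_\alpha$, $\alpha\in B$, equal one point $y$.
\end{enumerate}

Fix $\alpha\in B$ and let $R_\alpha$ be the equivalence relation on $\K$ generated by the pairs $(x_\beta,y_\beta)$, $\beta\in B\setminus\{\alpha\}$. In both cases the class of $x_\alpha$ is $\{x_\alpha\}$. We check that $R_\alpha$ is closed.

In case (1), $R_\alpha\setminus\Delta$ consists of these pairs and their reflections. Given $u\neq v$ in $\K$, pick $g\in\C(\K)$ with $g(u)-g(v)=2$. Then $\{(u',v')\colon g(u')-g(v')>1\}$ is a neighbourhood of $(u,v)$ that meets $R_\alpha$ in a finite set. Hence $R_\alpha$ is closed.

In case (2), $R_\alpha=\Delta\cup C^2$, where $C:=\{y\}\cup\{x_\beta\colon\beta\in B\setminus\{\alpha\}\}$. Given $u\neq y$, pick $g$ with $g(u)=2$ and $g(y)=0$. The neighbourhood $\{g>1\}$ of $u$ meets $C$ in a finite set. Hence $C$ is closed, and so is $R_\alpha$.

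Thus $\K/R_\alpha$ is a compact Hausdorff space; let $q$ be the quotient map. If $U$ is an open neighbourhood of $x_\alpha$, the closed set $q\big((\K\setminus U)\cup\{y_\alpha\}\big)$ does not contain $q(x_\alpha)$. Urysohn's lemma in $\K/R_\alpha$ gives a continuous $f\colon\K\to[0,1]$ that is constant on the classes of $R_\alpha$, equals $1$ at $x_\alpha$, and vanishes at $y_\alpha$ and outside $U$. Therefore $Tf$ is the unit vector $e_\alpha$.

Let $c\in c_0(B)$ have finite support. Applying the above with pairwise disjoint neighbourhoods of the relevant points $x_\alpha$, we obtain $g\in\C(\K)$ with $Tg=c$ and $\|g\|\leq\|c\|$. Every element of $c_0(B)$ is the sum of an absolutely convergent series of finitely supported vectors, so $T$ is onto. Finally, if $Tf_\alpha=e_\alpha$, then $\{f_\alpha;\delta_{x_\alpha}-\delta_{y_\alpha}\}_{\alpha\in B}$ is biorthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th: A}]
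As $\C(\K)$ is not separable, it contains a strictly increasing $\omega_1$-chain of separable closed unital subalgebras. Their union is a closed subalgebra of density $\omega_1$, so it can be identified with $\C(\LL)$, for a continuous image $\LL$ of $\K$ of weight $\omega_1$. By Fact \ref{F: nice}(ii) it is enough to find the system in $\C(\LL)$. If $\LL$ has an uncountable discrete subspace, we use Fact \ref{F: nice}(i). Otherwise $\LL$ has countable tightness by Theorem \ref{Th: tight}(i), and Propositions \ref{P: null} and \ref{P: onto} apply.

Now let $\A$ be a non-separable commutative C$^*$-algebra and let $\K$ be the spectrum of its unitisation. Then $\K$ is not metrisable and $\A$ is the algebra of complex continuous functions on $\K$ that vanish at a point $\infty$. Take an uncountable biorthogonal system $\{f_\alpha;\delta_{x_\alpha}-\delta_{y_\alpha}\}_{\alpha\in B}$ in $\C(\K)$. Subtracting constants, we may assume that $f_\alpha\in\A$. The C$^*$-subalgebra $\{f\in\A\colon f(x_\alpha)=f(y_\alpha)\}$ contains $f_\beta$ for all $\beta\neq\alpha$, but not $f_\alpha$. Hence $\{f_\alpha\}_{\alpha\in B}$ is irredundant.
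\end{proof}

\section{The proof of Theorem \ref{Th: C}}\label{S: C}

In this section $\kappa$ is a regular uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and $\lambda:=\kappa^+$. Note that an ordinal semilattice is the same thing as a partial order $\preccurlyeq$, on a set of ordinals containing $0$, in which any two elements have an infimum and $\alpha\preccurlyeq\beta$ implies $\alpha\leq\beta$. Its least element is $0$.

\begin{definition}
The poset $\PP$ consists of the ordinal semilattices $p=(D_p,\wedge_p)$ with $D_p\subseteq\lambda$ and $|D_p|<\kappa$. We put $q\leq p$ if $D_q\supseteq D_p$ and $\wedge_q$ extends $\wedge_p$.
\end{definition}

\begin{fact}\label{F: P}
$\PP$ is ${<}\kappa$-directed closed and $|\PP|=\lambda$. For every $\alpha<\lambda$, the set of conditions $p$ with $\alpha\in D_p$ is dense.
\end{fact}

\begin{proof}
The union of a directed family of fewer than $\kappa$ conditions is a condition, and $|\PP|=\lambda^{<\kappa}=\lambda$. If $\alpha\notin D_p$, add $\alpha$ to $p$ as an element that lies above $0$ and is incomparable with all other elements of $D_p$. The old infima are unchanged and $\alpha\wedge\beta=0$ for $\beta\in D_p$.
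\end{proof}

We say that $(p,q)$ is a pair of \emph{twins} if the set $R:=D_p\cap D_q$ satisfies
\[ R<D_p\setminus R,\qquad D_p<D_q\setminus R, \]
and there is an increasing bijection $e\colon D_p\to D_q$ that is an isomorphism of semilattices. In this case $R$ is an initial segment of both $D_p$ and $D_q$, so $e$ is the identity on $R$. Only one way of amalgamating conditions will be needed.

\begin{lemma}\label{L: twins}
If $(p,q)$ is a pair of twins, there is $r\leq p,q$ such that
\begin{equation}\label{E: twins}
\alpha\preccurlyeq_r e(\beta)\iff\alpha\preccurlyeq_p\beta\qquad(\alpha,\beta\in D_p).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_r:=D_p\cup D_q$. Define $\pi\colon D_r\to D_p$ as the identity on $D_p$ and as $e^{-1}$ on $D_q$. Let $\sigma$ be $0$ on $D_p$ and $1$ on $D_q\setminus R$. The map $(\pi,\sigma)$ is injective, so the formula
\[ \xi\preccurlyeq_r\eta\iff\pi(\xi)\preccurlyeq_p\pi(\eta)\ \text{ and }\ \sigma(\xi)\leq\sigma(\eta) \]
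defines a partial order on $D_r$. It clearly satisfies \eqref{E: twins}. Moreover, $\xi\preccurlyeq_r\eta$ implies $\xi\leq\eta$. If $\sigma(\xi)=\sigma(\eta)$, this holds because $p$ and $q$ are conditions; otherwise it follows from $D_p<D_q\setminus R$.

Let $\xi,\eta\in D_r$ and $\gamma:=\pi(\xi)\wedge_p\pi(\eta)$. Every common lower bound $\zeta$ of $\xi$ and $\eta$ has $\pi(\zeta)\preccurlyeq_p\gamma$. If $\sigma(\xi)=\sigma(\eta)=1$ and $\gamma\notin R$, it follows that $e(\gamma)$ is the infimum of $\xi$ and $\eta$.

In all other cases the infimum is $\gamma$. It is a lower bound, so we only have to check that every common lower bound $\zeta$ has $\sigma(\zeta)=0$. If $\sigma(\zeta)=1$, then $\sigma(\xi)=\sigma(\eta)=1$ and $\pi(\zeta)\notin R$. Since $\pi(\zeta)\leq\gamma$ and $R$ is an initial segment of $D_p$, we get $\gamma\notin R$. This is the case we have excluded.

Thus $r$ is a condition, and $\wedge_r$ extends $\wedge_p$. If $\xi,\eta\in D_q$, then either $\sigma(\xi)=\sigma(\eta)=1$, or one of them is in $R$, in which case $\gamma\in R$. As $e$ fixes $R$, in either case $\xi\wedge_r\eta=e(\gamma)=\xi\wedge_q\eta$. Hence $r\leq q$ as well.
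\end{proof}

\begin{lemma}\label{L: capture}
Let $n<\omega$ and, for $\xi<\lambda$, let $p_\xi\in\PP$ and $t_\xi\in(D_{p_\xi})^n$. There are $\xi<\eta$ and $r\leq p_\xi,p_\eta$ such that $t_\xi\lhd t_\eta$ in $r$. In particular, $\PP$ is $\lambda$-cc.
\end{lemma}

\begin{proof}
Write $D_\xi:=D_{p_\xi}$. If $\xi$ has cofinality $\kappa$, then $D_\xi\cap\xi$ is bounded in $\xi$. By Fodor's lemma and $\kappa^{<\kappa}=\kappa$, there are a stationary set $T\subseteq\lambda$ and a set $R$ such that $D_\xi\cap\xi=R$ for all $\xi\in T$. There are at most $\kappa$ isomorphism types of structures $(D_\xi,<,\wedge_{p_\xi},t_\xi)$, so we may assume that all $\xi\in T$ give the same type.

Pick $\xi<\eta$ in $T$ with $D_\xi\subseteq\eta$. Then $D_\xi\cap D_\eta=R$, the pair $(p_\xi,p_\eta)$ is a pair of twins, and the isomorphism $e$ maps $t_\xi(j)$ to $t_\eta(j)$ for each $j<n$. For the condition $r$ of Lemma \ref{L: twins} and $i,j<n$, we have
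\[ t_\xi(i)\preccurlyeq_r t_\eta(j)\iff t_\xi(i)\preccurlyeq_{p_\xi}t_\xi(j)\iff t_\eta(i)\preccurlyeq_{p_\eta}t_\eta(j)\iff t_\eta(i)\preccurlyeq_r t_\eta(j). \qedhere \]
\end{proof}

The last ingredient is the preservation of narrowness. It applies to any narrow semilattice, regardless of how it was obtained.

\begin{proposition}\label{P: preserve}
Let $\nu$ be an infinite cardinal with $\nu^\omega=\nu$ and let $S$ be a narrow ordinal semilattice on $\nu^+$.
\begin{enumerate}[\rm(i)]
\item For every sequence $(t_\xi)_{\xi<\nu^+}$ in $(\nu^+)^n$ there is an uncountable set $H\subseteq\nu^+$ such that $t_\xi\lhd t_\eta$ for all $\xi<\eta$ in $H$.
\item $S$ is narrow in every ccc forcing extension.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Join $\xi<\eta$ by an edge when $t_\xi\lhd t_\eta$. Narrowness, applied to subsequences, shows that this graph has no independent set of cardinality $\nu^+$. By Lemma \ref{L: ER} it has an uncountable clique.

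(ii) Let $\QQ$ be a ccc poset, so that $\nu^+$ remains a regular cardinal. Suppose that $q\in\QQ$ forces that $(\dot t_\xi)_{\xi<\nu^+}$ is a sequence in $(\nu^+)^n$. For each $\xi$ choose $q_\xi\leq q$ and a tuple $t_\xi$ such that $q_\xi$ forces $\dot t_\xi=t_\xi$. Take $H$ as in (i), in the ground model. Since $H$ is uncountable, there are $\xi<\eta$ in $H$ such that $q_\xi$ and $q_\eta$ are compatible. A common extension of them forces $\dot t_\xi\lhd\dot t_\eta$. So the conditions forcing the existence of such a pair are dense below $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th: C}]
By Fact \ref{F: P} and Lemma \ref{L: capture}, $\PP$ has the stated closure, chain condition and cardinality. Hence it preserves cardinals and cofinalities, and it adds no sequences of ordinals of length less than $\kappa$. The union $S$ of a generic filter is an ordinal semilattice on $\lambda$.

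Suppose that $p$ forces that $(\dot t_\xi)_{\xi<\lambda}$ is a sequence in $\lambda^n$. For each $\xi$ choose $p_\xi\leq p$ that decides $\dot t_\xi$ to be some $t_\xi\in(D_{p_\xi})^n$. Lemma \ref{L: capture} gives $\xi<\eta$ and $r\leq p$ that forces $\dot t_\xi\lhd\dot t_\eta$. Therefore $S$ is narrow. As $\kappa$ is uncountable, $\kappa^\omega=\kappa$ still holds in the extension, and Proposition \ref{P: preserve}(ii) completes the proof.
\end{proof}

\section{Theorem \ref{Th: B} and other consequences of Theorem \ref{Th: C}}\label{S: B}

\subsection{Proof of Theorem \ref{Th: B}}
Let $S$ be an ordinal semilattice on a regular uncountable cardinal $\lambda$. We regard subsets of $\lambda$ as points of the compact space $\{0,1\}^\lambda$ and define
\[ \K_S:=\{F\subseteq\lambda\colon\ \text{for all }\alpha,\beta<\lambda,\ \ \alpha\wedge\beta\in F\iff\{\alpha,\beta\}\subseteq F\}. \]
This is a closed set, since each requirement involves at most three coordinates. For $\xi,\alpha<\lambda$ put
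\[ F_\xi:=\{\beta<\lambda\colon\xi\preccurlyeq\beta\}\in\K_S,\qquad U_\alpha:=\{F\in\K_S\colon\alpha\in F\}, \]
and let $u_\alpha$ be the characteristic function of the clopen set $U_\alpha$. Thus $F_\xi\in U_\alpha$ if and only if $\xi\preccurlyeq\alpha$.

\begin{lemma}\label{L: KS}
The following hold:
\begin{enumerate}[\rm(i)]
\item $\K_S=\{\emptyset\}\cup\{F_\xi\colon\xi<\lambda\}$;
\item $\K_S$ is scattered and $w(\K_S)=|\Clop(\K_S)|=\lambda$;
\item the set $\{1\}\cup\{u_\alpha\colon\alpha<\lambda\}$ is linearly dense in $\C(\K_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F\in\K_S$ be non-empty and let $\xi$ be its least ordinal. If $\beta\in F$, then $\xi\wedge\beta\in F$ and $\xi\wedge\beta\leq\xi$, so $\xi\preccurlyeq\beta$. Conversely, if $\xi\preccurlyeq\beta$, then $\xi\wedge\beta=\xi\in F$, so $\beta\in F$.

(ii) Let $Z\subseteq\K_S$ have at least two points and let $\xi$ be least with $F_\xi\in Z$. Then $U_\xi\cap Z=\{F_\xi\}$, so $\K_S$ is scattered. The sets $U_\alpha$ are distinct and generate $\Clop(\K_S)$, which gives the statement on cardinalities.

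(iii) As $u_\alpha u_\beta=u_{\alpha\wedge\beta}$, the linear span of this set is a unital algebra that separates points. The Stone--Weierstrass theorem applies.
\end{proof}

\begin{proposition}\label{P: discrete}
If $S$ is narrow, then $\C(\K_S)^*$ has no $w^*$-discrete subset of cardinality $\lambda$.
\end{proposition}

\begin{proof}
For $\xi<\lambda$, let $\mu_\xi\in\C(\K_S)^*$ and let $W_\xi$ be a $w^*$-neighbourhood of $\mu_\xi$. We shall find $\xi<\eta$ with $\mu_\xi\in W_\eta$. Since $\lambda$ is regular and uncountable, we may assume that all $\mu_\xi$ lie in one ball $B$. By Lemma \ref{L: KS}(iii), there are a finite set $E_\xi\subseteq\lambda$ and a rational $\e_\xi>0$ such that $W_\xi$ contains every $\mu\in B$ with
\begin{equation}\label{E: nbhd}
|\langle\mu-\mu_\xi,u\rangle|<2\e_\xi\qquad\text{for all }u\in\{1\}\cup\{u_\alpha\colon\alpha\in E_\xi\}.
\end{equation}
As $\K_S$ is scattered, there is a finitely supported measure $\nu_\xi$ with rational coefficients such that $\|\mu_\xi-\nu_\xi\|<\e_\xi$. Passing to a subsequence of length $\lambda$ and using Lemma \ref{L: KS}(i), we may assume that $\e_\xi=\e$ and
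\[ \nu_\xi=a\,\delta_\emptyset+\sum_{i<m}a_i\,\delta_{F_{t_\xi(i)}},\qquad E_\xi=\{t_\xi(j)\colon m\leq j<n\}, \]
where $t_\xi\in\lambda^n$ and $\e,m,n,a,a_0,\dots,a_{m-1}$ do not depend on $\xi$.

By narrowness there are $\xi<\eta$ with $t_\xi\lhd t_\eta$. Clearly $\langle\nu_\xi,1\rangle=\langle\nu_\eta,1\rangle$. For $\alpha=t_\eta(j)\in E_\eta$ we have
\[ \langle\nu_\xi,u_\alpha\rangle=\sum_{i<m,\ t_\xi(i)\preccurlyeq t_\eta(j)}a_i=\sum_{i<m,\ t_\eta(i)\preccurlyeq t_\eta(j)}a_i=\langle\nu_\eta,u_\alpha\rangle. \]
Consequently, for every $u\in\{1\}\cup\{u_\alpha\colon\alpha\in E_\eta\}$,
\[ |\langle\mu_\xi-\mu_\eta,u\rangle|\leq\|\mu_\xi-\nu_\xi\|+\|\nu_\eta-\mu_\eta\|<2\e. \]
By \eqref{E: nbhd}, $\mu_\xi\in W_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th: B}]
Under $\GCH$ we have $\kappa^{<\kappa}=\kappa$, so we can force with the poset of Theorem \ref{Th: C}. It preserves cardinals and cofinalities. It also preserves $\GCH$: it adds no subsets to cardinals below $\kappa$, and an infinite cardinal $\nu\geq\kappa$ has at most $(\kappa^+)^{\nu}=\nu^+$ nice names for subsets. Hence $2^{<\theta}=\theta$ in the extension, and we can next force $\MA+\cc=\theta$ with a ccc poset.

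In the final model the semilattice $S$ on $\kappa^+$ is still narrow. Working there, let $\K:=\K_S$. By Lemma \ref{L: KS}, $\K$ is scattered and both its weight and the cardinality of $\Clop(\K)$ equal $\kappa^+$. The functionals of a biorthogonal system form a $w^*$-discrete set, so Proposition \ref{P: discrete} yields (i). Finally, (ii) follows from (i) and Fact \ref{F: nice}(iii).
\end{proof}

\subsection{The Mazur intersection property}
A norm has the \emph{Mazur intersection property} if every bounded closed convex set is an intersection of closed balls. Jim\'enez Sevilla and Moreno \cite{JM} showed that Kunen's space has no equivalent norm with this property. In contrast, Ba\v{c}\'ak and H\'ajek \cite{BH} proved that under $\MM$ every Asplund space of density $\omega_1$ has one. The argument of \cite{JM} applies to our spaces, and it shows that the restriction on the density in \cite{BH} cannot be removed.

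\begin{corollary}
The existence of an Asplund space with no equivalent norm having the Mazur intersection property is consistent
\begin{enumerate}[\rm(i)]
\item with $\MA+\cc>\omega_2$, the space having density $\omega_2$;
\item with $\MM$, if $\MM$ is consistent, the space having density $\omega_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S$ be narrow on $\lambda$ and suppose that the Asplund space $\X:=\C(\K_S)$ has an equivalent norm with the Mazur intersection property. By \cite{GGS}, the $w^*$-denting points of its dual ball are norm dense in the dual sphere. Since $\dens(\X^*)\geq\lambda$ and $\lambda$ is regular and uncountable, for some $\e>0$ there are $\lambda$ such points at mutual distance greater than $\e$. Each of them lies in a $w^*$-open slice of the dual ball of diameter less than $\e$. So they form a $w^*$-discrete set, contrary to Proposition \ref{P: discrete}.

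For (i), use the model of Theorem \ref{Th: B} with $\kappa=\omega_1$. For (ii), recall that $\MM$ implies $2^{\omega_1}=\omega_2$ \cite{FMS} and is preserved by ${<}\omega_2$-directed closed forcing \cite{L}. It is therefore enough to apply Theorem \ref{Th: C} with $\kappa=\omega_2$ over a model of $\MM$.
\end{proof}

\subsection{Countable tightness}
We end with a feature of the compacta in Theorem \ref{Th: B}: they have uncountable tightness. Indeed, Proposition \ref{P: preserve}(i) with $n=1$, applied before the ccc forcing, gives a strictly $\preccurlyeq$-increasing sequence $(\alpha_\xi)_{\xi<\omega_1}$. A complete accumulation point of $\{F_{\alpha_\xi}\}_{\xi<\omega_1}$ lies in none of the clopen sets $U_{\alpha_\xi}$, while each countable subset of $\{F_{\alpha_\xi}\}_{\xi<\omega_1}$ is contained in one of them. Thus the cliques that protect the example also place it outside the class of spaces treated in Proposition \ref{P: null}. We do not know whether this is unavoidable.

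\begin{problem}
Assume $\MA$ and let $\K$ be an infinite compact space of countable tightness with $w(\K)<\cc$. Must $\C(\K)$ have a biorthogonal system of cardinality $w(\K)$?
\end{problem}

\end{document}
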